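\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dm}{\dot{\mu}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}
\title{Three-point Functions of Conserved Supercurrents\\
in Six and Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-point functions of conserved current multiplets of six-dimensional
$(N,0)$ superconformal symmetry are determined for all $N$ and all spins,
including half-integer spins and mixed symmetry. Each is shown to be a unique
linear combination of triangle diagrams of free supermultiplets. The triangles
are labelled by three integers subject to explicit inequalities which do not
involve $N$. The case $N=0$ proves, in six dimensions, the conjecture that
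symmetric conserved currents have $\min(s_1,s_2,s_3)+1$ three-point
structures. The method also applies in four dimensions, where it proves the
conjectured number $2\min(\ell_1,\ell_2,\ell_3)+2$ for $N=1$ supercurrents
of superspins $\ell_i$.
\end{abstract}

\section{Introduction}
Conformal symmetry fixes a three-point function up to finitely many constants,
and conservation laws impose linear relations among them~\cite{OP}. For
six-dimensional $(N,0)$ supersymmetry, Park~\cite{park} expressed the
three-point function of any quasi-primary superfields through a covariant
function $H$ of one superspace variable, and found covariant differential
operators with which shortening conditions can be imposed. The solutions for
$H$, and their number, were left undetermined.

C\'ordova, Dumitrescu and Intriligator~\cite{CDI} solved this problem for the
$(1,0)$ flavour current and stress tensor multiplets. For half-BPS $(2,0)$
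multiplets see~\cite{EFS}. For general spin the problem has, to our knowledge,
remained open in six dimensions even without supersymmetry. Symmetric currents
were conjectured in~\cite{CPPR} to have $\min(s_1,s_2,s_3)+1$ structures.
Zhiboedov~\cite{zhib} exhibited that many solutions, and their completeness
is supported by computations for particular spins~\cite{zhib,KMM}.

More is known in four dimensions. Generating functions and computer
classifications appear in~\cite{stanev,BS}, an analytic formula for general
conserved structures was given by Heslop and Puerta Ramisa~\cite{HP}, and
there are Grassmannian and ambitwistor constructions~\cite{BJD,CK}. For $N=1$
supercurrents $J_{\alpha(\ell)\dot\alpha(\ell)}$, Buchbinder, Hutomo and
Stone~\cite{BHS} proposed the number $2\min(\ell_i)+2$ on the basis of
computer calculations.

In this paper we solve the six-dimensional problem for every current
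multiplet. These multiplets, $J_\rho$, are labelled by pairs $\rho=[n,b]$ of
non-negative integers, and the free supermultiplets, $D_m$, by one
non-negative integer. We write $(m,m')\in\rho$ if
\begin{equation}
|m-m'|\le n\le m+m'\le n+2b,\qquad m+m'\equiv n \pmod 2 .
\label{branch}
\end{equation}
Our main result is the following.

\medskip\noindent
\textit{For every $N\ge0$, the superconformally invariant three-point
functions of $J_{\rho_1},J_{\rho_2},J_{\rho_3}$ have a basis labelled by the
triples of non-negative integers satisfying}
\begin{equation}
(m_{12},m_{13})\in\rho_1,\qquad (m_{12},m_{23})\in\rho_2,\qquad
(m_{13},m_{23})\in\rho_3 .
\label{main}
\end{equation}
\textit{The basis element is the triangle~(\ref{triangle}), in which
$D_{m_{ij}}$ propagates between the points $i$ and $j$.}
\medskip

\noindent
Throughout, the points are separated, all null descendants are set to zero,
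and no permutation symmetry is imposed. The statement is kinematical, so it
applies to interacting theories. For $N\ge1$ it covers all unitary multiplets
containing a conserved current, other than the free fields themselves. For
$N=0$ it covers the currents with Lorentz Dynkin labels $[n,b,0]$.

Several ingredients are borrowed. We use the oscillator
construction~\cite{GNW} with Howe duality~\cite{howe,CZ}, and the realization
of currents as bilinears~\cite{FF} with Gaussian
correlators~\cite{DS,GV}. Light-cone limits were used to isolate particular
structures in~\cite{MZ,zhib}, the counting of conserved operators by little
group components is discussed in~\cite{KSD}, and the supercharges of
subsection~3.2 are those of light-cone superspace~\cite{BLN}. The new element
is an upper bound on the number of solutions which is sharp for all spins.

Section 2 describes the multiplets. In section 3 we show that the number of
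three-point functions is at most the number of triples~(\ref{main}). In
section 4 we construct the triangles and prove their independence, which
completes the proof, and we give examples. Section 5 treats four dimensions.
Some algebraic identities and the derivation of one inequality are placed in
the appendix.

\section{Current Multiplets in Six Dimensions}
Let $V=\C^4$ carry a symplectic form $\langle\,,\rangle$. We introduce
$V$-valued variables $u_A=(u_\alpha,\xi_i)$, where $u_\alpha$,
$\alpha=1,\dots,4$, commute and $\xi_i$, $i=1,\dots,N$, anticommute. With
$\partial^A=\partial/\partial u_A$, the operators
\begin{equation}
P_{AB}=\langle u_A,u_B\rangle,\quad
K^{AB}=\langle\partial^A,\partial^B\rangle,\quad
E_A{}^B=u_A{\cdot}\partial^B+\tfrac12(-1)^{|A|}\delta_A^B\dim V
\label{gens}
\end{equation}
commute with $\mathrm{Sp}(V)$ and span the complexified superconformal
algebra $\mathfrak g=\mathfrak{osp}(8|2N)$. The $P_{\alpha\beta}$ generate
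translations. The $E_\alpha{}^\beta$ span $\mathfrak{gl}(4)$, which consists
of the Lorentz algebra and the dilation $\frac12E_\alpha{}^\alpha$.

Let $\rho=[n,b]$ be the irreducible representation of $\mathrm{Sp}(V)$ with
highest weight $(n+b,b)$. We define $J_\rho$ as the space of
$\mathrm{Sp}(V)$-equivariant polynomials in the $u_A$ with values in $\rho$.
Thus $u_A\in J_{[1,0]}$, and the traceless part $w_{AB}$ of $u_A\wedge u_B$
lies in $J_{[0,1]}$. Products will always mean Cartan products, that is,
tensor products projected on the component of highest weight. With this
product $\bigoplus\rho$ is a commutative ring without zero divisors.

We use the following consequence of Howe duality~\cite{GNW,howe,CZ}.
\textit{$J_\rho$ is an irreducible unitary $\mathfrak g$-module of positive
energy, and it is spanned by polynomials in $P_{AB}$ multiplied by $n$ factors
$u_A$ and $b$ factors $w_{AB}$.} As checked in Appendix A,
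\begin{equation}
P_{[\alpha\beta}w_{\gamma\delta]}=0,\qquad
w_{[\alpha\beta}w_{\gamma\delta]}=0,\qquad
u_{[\alpha}w_{\beta\gamma]}=0 .
\label{rel}
\end{equation}
The first of these is the conservation law.

The products of $u$'s and $w$'s form the $\mathfrak{gl}(4|N)$ tensor with
Young diagram $(n+b,b)$. The state of lowest dimension is found by filling the
first $N$ columns with $\xi_1,\dots,\xi_N$. This gives the Lorentz labels
$[j_1,j_2,j_3]$ and the $R$-symmetry highest weight $(R_1,\dots,R_N)$ of the
superconformal primary:
\begin{equation}
\begin{array}{lll}
N\le b: & [n,b-N,0] & (0^N)\\
b<N\le n+b:\quad & [n+b-N,0,0]\quad & (1^{N-b},0^b)\\
n+b<N: & [0,0,0] & (2^{N-n-b},1^n,0^b).
\end{array}
\label{table}
\end{equation}
In each case the twist $\Delta-\frac12(j_1+2j_2+j_3)$ equals four.

For $N\ge1$, unitarity~\cite{minwalla,dobrev,CDImult} requires the twist of a
superconformal primary to be at least $2R_1+6$, or to equal $2R_1+4$ with
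$j_3=0$, or $2R_1+2$ with $j_2=j_3=0$, or $2R_1$ with $j_1=j_2=j_3=0$. Hence
eq.(\ref{table}) lists all unitary multiplets of twist four. A conserved
current has twist at most four, and supercharges do not lower the twist. It
can therefore occur only in some $J_\rho$ or in a multiplet of twist two.

The multiplets of twist two are the free supermultiplets $D_m$. They are
defined like $J_\rho$, with $V$ replaced by a symplectic plane $U$ and $\rho$
by $\Sym^mU$. If $V=U\oplus W$ is an orthogonal sum of such planes, the
standard branching rule for $\mathrm{Spin}(5)\supset\mathrm{Spin}(4)$ reads
\begin{equation}
\rho=\bigoplus_{(m,m')\in\rho}\Sym^mU\otimes\Sym^{m'}W .
\label{restrict}
\end{equation}
The condition $(m,m')\in\rho$ is equivalent to
\begin{equation}
n=p+q,\qquad b=r+t,\qquad m=p+r,\qquad m'=q+r
\label{pqrt}
\end{equation}
for non-negative integers $p,q,r,t$, which are then unique.

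\section{Constraints on Three-point Functions}
Write $J_i=J_{\rho_i}$ and $\rho_i=[n_i,b_i]$. A superspace correlator is
equivalent to the collection of correlators of all its components and their
descendants. We place the operators at $\infty$, $x$ and $0$, and put
\begin{equation}
x{\cdot}P=\sum_{\alpha<\beta}x^{\alpha\beta}P_{\alpha\beta},\qquad
\Pf x=x^{12}x^{34}-x^{13}x^{24}+x^{14}x^{23}\propto x^2 .
\end{equation}
A three-point function is then a trilinear expression
$\langle O|f(x)|g\rangle$, with $O$ in the graded dual $J_1^*$, $f\in J_2$ and
$g\in J_3$. It is analytic near a non-null $x$ and obeys
\begin{align}
\langle O|(P_{\alpha\beta}f)(x)|g\rangle
&=\partial_{\alpha\beta}\langle O|f(x)|g\rangle,\label{W1}\\
\langle OX|f(x)|g\rangle
&=\langle O|(X_xf)(x)|g\rangle+(-1)^{|X||f|}\langle O|f(x)|Xg\rangle
\label{W2}
\end{align}
for all $X\in\mathfrak g$, where $X_x=e^{-x\cdot P}Xe^{x\cdot P}$. All
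shortening conditions are built into the modules. For
$X\in\mathfrak{gl}(4)$ we have $X_x=X+[X,x{\cdot}P]$, and by eq.(\ref{W1})
the commutator acts as a linear vector field on $x$.

The state $u_1^{n_1}w_{12}^{b_1}$ spans a weight space of $J_1$. Let
$\varphi\in J_1^*$ equal one on this state and vanish on all other weight
spaces. In particular $\varphi P_{AB}=0$, and $\varphi$ vanishes on states of
positive degree in $u_3$, $u_4$ or any $\xi_i$. We define
\begin{equation}
T(f,g)=\langle\varphi|f(x)|g\rangle .
\end{equation}
The $O$ for which the correlator vanishes identically form a submodule of the
irreducible module $J_1^*$. Hence $T$ determines the three-point function. It
satisfies
\begin{equation}
T(P_{\alpha\beta}f,g)=-T(f,P_{\alpha\beta}g)=\partial_{\alpha\beta}T(f,g).
\label{transl}
\end{equation}

\subsection{Cancellation of a Null Derivative}
Let $P_+=P_{34}$. We first show that, for any $k,l\ge0$,
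\begin{equation}
T(P_+^kf,P_+^lg)=0\quad\Longrightarrow\quad T(f,g)=0 .
\label{cancel}
\end{equation}
Each of $\varphi,f,g$ lies in a finite-dimensional rational representation of
$\mathrm{GL}(4)$. This group acts transitively on $\Pf x\neq0$, with connected
stabilizer. By eq.(\ref{W2}), $T(f,g)$ therefore extends to a regular function
on this set, that is, a polynomial divided by a power of $\Pf x$.

Next take $X=E_3{}^3+E_4{}^4=\tau+4$, where $\tau$ is the total degree in
$u_3,u_4$. Since $\varphi X=4\varphi$, for homogeneous $f,g$ the function
$T(f,g)$ has degree
\begin{equation}
-4-\tau(f)-\tau(g)<0
\label{negative}
\end{equation}
when $x^{\alpha\beta}$ is given one unit of degree for each index $3$ or $4$.
If $\partial_{34}T(f,g)=0$, the denominator must cancel, because $\Pf x$ is
irreducible and depends on $x^{34}$. A polynomial has no terms of negative
degree, so $T(f,g)=0$. Iterating this with eq.(\ref{transl}) gives
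eq.(\ref{cancel}).

\subsection{Reduction to $N=0$}
Consider the supercharges
\begin{equation}
\begin{array}{ll}
Q_{2i-1}=\langle\xi_i,u_4\rangle,\qquad&
\bar Q_{2i-1}=u_3{\cdot}\partial/\partial\xi_i,\\[2pt]
Q_{2i}=\langle u_3,\xi_i\rangle,&
\bar Q_{2i}=u_4{\cdot}\partial/\partial\xi_i .
\end{array}
\end{equation}
They commute with $x{\cdot}P$ and annihilate $\varphi$, so up to sign they may
be moved from one argument of $T$ to the other. Their only non-zero
anticommutators are $\{Q_k,\bar Q_k\}=P_+$. With $\bQ=\prod_kQ_k$ and
$\bar\bQ=\prod_k\bar Q_k$, expanding the product of these gives
\begin{equation}
P_+^{2N}=\sum_{S\subset\{1,\dots,2N\}}\pm
\Big(\prod_{k\in S}Q_k\Big)\,\bar\bQ\,\Big(\prod_{k\notin S}Q_k\Big).
\label{clifford}
\end{equation}
Apply this to $g$ and move the leftmost $Q$'s onto $f$. By
eq.(\ref{cancel}), $T$ is determined by its values on those $g$ which are
annihilated by every $\bar Q_k$. For such $g$, apply eq.(\ref{clifford}) to
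$f$. All terms but one lie in the image of some $\bar Q_k$ and drop out, so
\begin{equation}
T(P_+^{2N}f,g)=\pm T(\bQ\bar\bQ f,g).
\label{topQ}
\end{equation}
Thus $T$ is determined by the values $T(\bQ f,g)$.

The identity~(\ref{W2}) for $X=\xi_i{\cdot}\partial/\partial\xi_i-2$ shows
that $T$ vanishes unless its two arguments together have degree two in each
$\xi_i$. This degree is already supplied by $\bQ$. We need therefore only
consider $f,g$ independent of $\xi$, and these form the $N=0$ modules with the
same labels. For such $f,g$ define
\begin{equation}
T^0(f,g)=T(\bR f,g),\qquad \bR=\prod_{i=1}^N\langle\xi_i,\xi_i\rangle .
\label{T0}
\end{equation}
Since $\bR$ commutes with the conformal algebra, $T^0$ belongs to an $N=0$
three-point function. Moreover $\bar\bQ\bR f=\pm(2P_+)^Nf$, so
eq.(\ref{topQ}) gives
\begin{equation}
T^0(P_+^{2N}f,g)=\pm2^N\,T(P_+^N\bQ f,g).
\end{equation}
By eq.(\ref{cancel}), \textit{the map $T\mapsto T^0$ is injective}.

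\subsection{$N=0$ Case}
We split the spinor index into $\mu=1,2$ and $\dm=3,4$. The \textit{level} of
a monomial in $P,u,w$ is the number of factors $u_\mu$, $w_{\mu\dm}$ and
$w_{12}$ in it. Let $J^m\subset J_\rho$ be the span of the monomials of level
at most $m$. Let $B^m$ be the span of those of level exactly $m$ which contain
neither $P$ nor $w_{12}$. Two consequences of eq.(\ref{rel}) are shown in
Appendix A.
\begin{enumerate}
\item For $f\in J^m$, some $P_+^kf$ lies in $\C[P]B^m+J^{m-1}$.
\item Modulo $J^{m-1}$, the monomials in $B^m$ are symmetric in their undotted
indices, and $B^m$ is spanned by the tensors
\begin{equation}
(u_\mu)^p\,(u_{\dm})^q\,(w_{\mu\dm})^r\,w_{34}^t,\qquad p+r=m,
\label{tensors}
\end{equation}
symmetrized over their $m$ undotted and $m'=q+r$ dotted free indices. By
eq.(\ref{pqrt}) there is one such tensor for each $m'$ with $(m,m')\in\rho$.
\end{enumerate}

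Given $T\ne0$, let $(m_{12},m_{13})$ be the lexicographically first pair for
which $T$ does not vanish on $J_2^{m_{12}}\times J_3^{m_{13}}$. Then
\begin{equation}
T(J_2^{m_{12}-1},J_3)=0,\qquad T(J_2^{m_{12}},J_3^{m_{13}-1})=0 .
\label{lower}
\end{equation}
Define $x_0$ by $x_0{\cdot}P=P_{12}+P_{34}$, and define the leading
coefficient of $T$ by
\begin{equation}
\sigma(f,g)=T(f,g)\big|_{x=x_0},\qquad
f\in B_2^{m_{12}},\quad g\in B_3^{m_{13}} .
\end{equation}

This coefficient is non-zero. To see it, consider the six generators
$E_{\dm}{}^{\mu}$, $E_1{}^1+E_2{}^2$ and $E_3{}^3+E_4{}^4$. The first four
annihilate $\varphi$ and map $B^m$ into $J^{m-1}$. The last two act diagonally
on $\varphi$ and on monomials. By eqs.(\ref{W2},\,\ref{lower}), for monomials
$f\in B_2^{m_{12}}$ and $g\in B_3^{m_{13}}$ the function $T(f,g)$ is an
eigenfunction of the six associated vector fields. These span the tangent
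space at $x_0$. Hence $\sigma=0$ would imply that $T$ vanishes on
$B_2^{m_{12}}\times B_3^{m_{13}}$. By property 1 and
eqs.(\ref{transl},\,\ref{cancel}) it would then vanish on
$J_2^{m_{12}}\times J_3^{m_{13}}$, contrary to the choice of the pair.

The two $\mathfrak{sl}(2)$ algebras acting on $\mu$ and $\dm$ fix $x_0$. The
functional $\varphi$ is a singlet of the dotted one and an extremal vector of
spin $n_1/2$ of the undotted one. On the tensors~(\ref{tensors}), $\sigma$ must
therefore contract equal numbers, $m_{23}$, of dotted indices, and couple the
undotted indices to spin $n_1/2$. Each coupling is unique up to scale. So
$\sigma$ is specified by one number $\sigma_{m_{23}}$ for each $m_{23}$ with
\begin{equation}
(m_{12},m_{23})\in\rho_2,\qquad (m_{13},m_{23})\in\rho_3,
\label{two}
\end{equation}
and it can be non-zero only if
\begin{equation}
|m_{12}-m_{13}|\le n_1\le m_{12}+m_{13},\qquad
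m_{12}+m_{13}\equiv n_1\pmod2 .
\label{CG}
\end{equation}
There is one further constraint. The state dual to $\varphi$ has degree $b_1$
in $u_2$, so $\varphi\,(E_2{}^3)^k=0$ for $k>b_1$. In Appendix B we deduce
from this that $\sigma\neq0$ requires
\begin{equation}
m_{12}+m_{13}\le n_1+2b_1 .
\label{third}
\end{equation}

Eqs.(\ref{two}--\ref{third}) are exactly eq.(\ref{main}). The
conditions~(\ref{lower}) define a finite filtration of the space of solutions,
and the numbers $\sigma_{m_{23}}$ determine an element of each successive
quotient. Together with subsection 3.2 this proves that, \textit{for every
$N$, the number of independent three-point functions is at most the number of
triples~(\ref{main})}.

\section{Free Field Realization}
\subsection{Triangle Diagrams}
For $f,g\in D_m$, built on a plane $W$, the free propagator is
\begin{equation}
G(f,g)=\int d^8u\,d^{2N}\xi\;e^{x\cdot P}\,\big(f(u,\xi),\,g(iu,i\xi)\big),
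\label{prop}
\end{equation}
where $(\,,)$ is the invariant form on $\Sym^mW$. The Gaussian integral is
taken over a real subspace on which it converges. It equals a non-zero
constant times $(\Pf x)^{-2}$ times a sum of Wick contractions with $x^{-1}$.
Rescaling the variables by $i$ reverses the signs of $P$ and $K$, while
integration by parts reverses the sign of $E$. Hence
$G(X_xf,g)+(-1)^{|X||f|}G(f,Xg)=0$ for $X\in\mathfrak g$. Clearly also
$G(P_{\alpha\beta}f,g)=\partial_{\alpha\beta}G(f,g)$.

The generators~(\ref{gens}) for $V=U\oplus W$ are the sums of those for $U$
and $W$. Projection on a summand of eq.(\ref{restrict}) therefore defines a
$\mathfrak g$-homomorphism $\pi$. Inclusion of the summand, followed by
averaging over the compact form of $\mathrm{Sp}(V)$, defines one in the
opposite direction:
\begin{equation}
\pi:J_\rho\to D_m\otimes D_{m'},\qquad \pr:D_m\otimes D_{m'}\to J_\rho .
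\end{equation}
By Schur's lemma $\pr\circ\,\pi=(m+1)(m'+1)/\dim\rho$, so $\pr$ is onto.

For a triple $\mathbf m$ satisfying eq.(\ref{main}), write
$\pi f=\sum f'\otimes f''\in D_{m_{12}}\otimes D_{m_{23}}$ and
$\pi g=\sum g'\otimes g''\in D_{m_{13}}\otimes D_{m_{23}}$. We define
\begin{equation}
\langle O|f(x)|g\rangle_{\mathbf m}=\sum(-1)^{|f''||g'|}\,
O\Big(\pr\big(e^{x\cdot P}f'\otimes g'\big)\Big)\,G(f'',g'') .
\label{triangle}
\end{equation}
Only finitely many terms of the exponential contribute for a given $O$. The
properties of $G$, $\pi$ and $\pr$ just noted give
eqs.(\ref{W1},\,\ref{W2}).

\subsection{Linear Independence}
Let $T_{\mathbf m}$ be eq.(\ref{triangle}) with $O=\varphi$. For each triple
$\mathbf m$ we exhibit states on which only $T_{\mathbf m}$ is non-zero. For a
constant spinor $\zeta^\mu$ put
\begin{equation}
v=\zeta^\mu(P_+u_\mu+P_{4\mu}u_3+P_{\mu3}u_4),\qquad
f=v^p\,u_4^q\,(v\wedge u_4)^r\,w_{34}^t\in J_2 .
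\end{equation}
Here $p,q,r,t$ correspond to $(m_{12},m_{23})\in\rho_2$, and the traceless
part of $v\wedge u_4$ is understood. Define
$g=v'^{p'}u_3^{q'}(v'\wedge u_3)^{r'}w_{34}^{t'}\in J_3$ in the same way from
$(m_{13},m_{23})\in\rho_3$ and a spinor $\zeta'$.

The functional $\varphi\circ\pr$ vanishes on terms which contain the
$U$-components of $u_3$, $u_4$ or $\xi_i$. We may thus take
$u_3,u_4,\xi_i\in W$. By the Schouten identity in $W$ we then have $v=P_+a$,
where $a$ is the $U$-component of $\zeta^\mu u_\mu$. Also $w_{34}$ is $P_+$
times a non-zero constant. Hence $f$ is $P_+^{m_{12}+t}$ times a non-zero
$\mathrm{SL}(U)\times\mathrm{SL}(W)$-equivariant polynomial of bidegree
$(m_{12},m_{23})$ in $(a,u_4)$. By Schur's lemma it lies in that summand of
eq.(\ref{restrict}), and
\begin{equation}
f\propto P_+^{m_{12}+t}\;a^{m_{12}}\otimes u_4^{m_{23}}
\end{equation}
with a non-zero coefficient. The same holds for $g$. It follows that
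$T_{\mathbf m'}(\bR f,g)=0$ for $\mathbf m'\ne\mathbf m$. The Berezin integral
of $\bR$ is non-zero and $(u_4^m,u_3^m)\propto P_+^m$, so
\begin{equation}
T_{\mathbf m}(\bR f,g)=c\;
\varphi\Big(\pr\big(e^{x^{12}P_{12}}a^{m_{12}}\otimes a'^{\,m_{13}}\big)\Big)\;
\partial_{34}^k(\Pf x)^{-2}
\label{diag}
\end{equation}
for some $c\ne0$ and $k\ge0$.

The last factor is non-zero. For the middle factor, note that
$\varphi\circ\pr\ne0$ because $\pr$ is onto. This functional is supported on
states made from $u_1,u_2$ alone. They are spanned, as $\zeta,\zeta'$ vary, by
$P_{12}^ja^{m_{12}}\otimes P_{12}^la'^{\,m_{13}}$, with $j+l$ fixed by the
degree. Since $\varphi P_{12}=0$, all powers of $P_{12}$ can be moved to the
first factor. So the middle factor of eq.(\ref{diag}) is non-zero for some
$\zeta,\zeta'$.

The triangles are therefore linearly independent. Their number equals the
bound of section 3, so \textit{they form a basis}. This proves the main
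result.

\subsection{Examples}
If all $n_i=0$, eq.(\ref{main}) reduces to
$m_{12}=m_{13}=m_{23}\le\min(b_i)$. By eq.(\ref{table}), three supercurrents
whose primaries are $R$-singlet symmetric traceless tensors of ranks $\ell_i$
have exactly
\begin{equation}
\min(\ell_1,\ell_2,\ell_3)+N+1
\end{equation}
structures. For $N=0$ this is the six-dimensional case of the conjecture
of~\cite{CPPR}.

For $N=1$ the flavour current multiplet is $\mathcal J=J_{[0,0]}$ and the
stress tensor multiplet is $\mathcal T=J_{[0,1]}$. We find one structure for
each of $\langle\mathcal{JJJ}\rangle$ and $\langle\mathcal{JJT}\rangle$, and
two for $\langle\mathcal{TTT}\rangle$. The latter come from the hypermultiplet
$D_0$ and the tensor multiplet $D_1$, in agreement with~\cite{CDI}. For $N=2$
the stress tensor multiplet is $J_{[0,0]}$, and its three-point function is
unique.

As an example with $n_i\neq0$, take $\rho_1=[0,s]$ and $\rho_2=\rho_3=[1,b]$.
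Then $m_{12}=m_{13}$ and $m_{23}=m_{12}\pm1$, which gives
$\min(s,b)+\min(s,b+1)+1$ structures.

Two further consequences follow from the equality of the bounds. First, the
map~(\ref{T0}) is bijective, so every conserved $N=0$ structure has exactly
one $(N,0)$ extension. Second, subsection 3.3 and Appendix B use only that the
operator at infinity is a primary of type $[n_1,b_1,0]$ and twist four. For
$N=0$ its conservation inside the correlator is thus implied by that of the
other two currents, as was observed in examples in~\cite{CPPR}.

\section{Extension to Four Dimensions}
We now take $V=\C^2$ with the group $\mathrm{GL}(V)$, and commuting variables
$u_\alpha\in V$, $\tilde u_{\dot\alpha}\in V^*$ with
$\alpha,\dot\alpha=1,2$. Of the anticommuting $\xi_i$, we put
$\lceil N/2\rceil$ in $V$ and $\lfloor N/2\rfloor$ in $V^*$, and we write
$\epsilon=\lceil N/2\rceil-\lfloor N/2\rfloor$. The symmetrically ordered
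invariant bilinears span the complexification of $\mathfrak u(2,2|N)$, with
$P_{\alpha\dot\alpha}=u_\alpha{\cdot}\tilde u_{\dot\alpha}$.

Let $J_s$ consist of the equivariant polynomials with values in the
representation of highest weight $(s+\epsilon,-s)$, $s\ge0$. By Howe
duality~\cite{howe,CLZ} it is irreducible and unitary. It is self-conjugate,
and the centre acts on it by zero. Its $\xi$-independent part is spanned by
polynomials in $P$ multiplied by $s+\epsilon$ factors $u$ and $s$ factors
$\tilde u$, and $P_{\alpha\dot\alpha}u^\alpha\tilde u^{\dot\alpha}=0$. For
$s=\ell+\lfloor N/2\rfloor$ the primary contains each $\xi_i$ once. It is the
$R$-singlet supercurrent $J_{\alpha(\ell)\dot\alpha(\ell)}$ of dimension
$\ell+2$.

We impose eqs.(\ref{W1},\,\ref{W2}) for $\mathfrak{su}(2,2|N)$ and place the
multiplet with the largest $s$ at infinity. Let $\varphi$ be dual to
$u_1^{s_1+\epsilon}\tilde u_1^{s_1}$, and let $P_+=P_{2\dot2}$. On weight
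vectors, $T(f,g)$ is a polynomial times an integer or half-integer power of
$\det x$. Under the scaling of $u_2,\tilde u_2$ it has degree
$-2-\tau(f)-\tau(g)$. Hence eq.(\ref{cancel}) holds as before.

For $\xi_i\in V$ let $Q_i=\xi_i{\cdot}\tilde u_2$ and
$\bar Q_i=u_2{\cdot}\partial/\partial\xi_i$. For $\xi_i\in V^*$ exchange $u_2$
and $\tilde u_2$. Then $\{Q_i,\bar Q_j\}=\delta_{ij}P_+$, and as in
subsection 3.2, $T$ is determined by the values $T(\bQ f,g)$. Let $d_i\ge1$ be
the total degree of these two arguments in $\xi_i$. For $N\ne4$ the
$R$-symmetry, together with the trivial action of the centre, requires
$d_i=1$. For $N=4$, $\mathfrak{su}(4)$ requires $d_i+d_j=2$ whenever
$\xi_i\in V$ and $\xi_j\in V^*$, and again $d_i=1$. So $f$ and $g$ may be
taken independent of $\xi$.

Now put
\begin{equation}
v=P_+u_1-P_{1\dot2}u_2,\qquad \tilde v=P_+\tilde u_1-P_{2\dot1}\tilde u_2 .
\end{equation}
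The conservation law gives $v\tilde v=-(\det P)\,u_2\tilde u_2$. After
multiplication by a power of $P_+$, every $\xi$-independent state is therefore
a combination over $\C[P]$ of
\begin{equation}
f_c=\begin{cases}
v^c\,u_2^{s+\epsilon-c}\,\tilde u_2^{s}, & 0\le c\le s+\epsilon,\\
\tilde v^{-c}\,u_2^{s+\epsilon}\,\tilde u_2^{s+c}, & -s\le c\le0 .
\end{cases}
\end{equation}
The generators $u_2{\cdot}\partial/\partial u_1$ and
$\tilde u_2{\cdot}\partial/\partial\tilde u_1$ annihilate $\varphi$, $\bQ$ and
$f_c$. The scalings of $(u_1,\tilde u_1)$ and of $(u_2,\tilde u_2)$ act on
them diagonally. These four generators span the tangent space at
$x_0{\cdot}P=P_{1\dot1}+P_{2\dot2}$, so each function $T(\bQ f_c,f_{c'})$ is
fixed by its value at $x_0$.

The rotation giving charge $1$ to $u_1,\tilde u_2$ and charge $-1$ to
$u_2,\tilde u_1$ fixes $x_0$. Under it $f_c$ has charge $2c-\epsilon$, while
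$\bQ$ and the state dual to $\varphi$ both have charge $\epsilon$. Hence
$c+c'=\epsilon$, and there are at most $2\min(s_i)+\epsilon+1$ solutions.

Conversely, let $D_c$ be the free multiplet of charge $c$, built on a
one-dimensional space. The analogue of eq.(\ref{prop}) pairs $D_{\epsilon-c}$
with $D_c$, with $(\det x)^{-1}$ in place of $(\Pf x)^{-2}$. For
$-\min(s_i)\le c\le\min(s_i)+\epsilon$, the weights $(c,\epsilon-c)$ and
$(\epsilon-c,c)$ occur in all three representations. So eq.(\ref{triangle})
defines a solution $T_c$ with $f'\in D_c$ and $g'\in D_{\epsilon-c}$.

Write $V=U\oplus W$ as a sum of lines. For $u_2\in W$ and
$\tilde u_2\in W^*$, $v$ and $\tilde v$ are $P_+$ times the $U$ and $U^*$
components of $u_1$ and $\tilde u_1$. Thus $f_c$ is non-zero and has weight
$(c,\epsilon-c)$, so $T_{c'}(\bQ f_c,f_{\epsilon-c})=0$ for $c'\ne c$. For
$c'=c$ we obtain the analogue of eq.(\ref{diag}), with $P_{1\dot1}$ in place
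of $P_{12}$ and last factor $\partial_{2\dot2}^k(\det x)^{-1}$. It is non-zero
by the same argument. Hence the $T_c$ form a basis.

In particular, \textit{three supercurrents
$J_{\alpha(\ell_i)\dot\alpha(\ell_i)}$ have exactly}
\begin{equation}
2\min(\ell_1,\ell_2,\ell_3)+N+1
\end{equation}
\textit{three-point structures, all of them realized by free multiplets.} For
$N=1$ this is the number proposed in~\cite{BHS}. For $N=0$ it agrees
with~\cite{stanev,BS}, and in view of~\cite{HP} we claim no novelty for the
four-dimensional count at even $N$.

\appendix
\begin{center}
\Large\textbf{Appendix}
\end{center}

\section{Useful Identities}
An equivariant polynomial with values in an irreducible representation
vanishes if one of its components does. Choose a symplectic basis of $V$ in
which $P=u^{(1)}\wedge u^{(3)}+u^{(2)}\wedge u^{(4)}$, where the wedge now acts
on spinor indices. An extremal component of a Cartan product is the ordinary
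product obtained from $u\to u^{(1)}$ and $w\to u^{(1)}\wedge u^{(2)}$. Then
$P\wedge w=w\wedge w=u\wedge w=0$, which is eq.(\ref{rel}). Explicitly,
\begin{align}
&P_+w_{12}=P_{13}w_{24}+P_{24}w_{13}-P_{14}w_{23}-P_{23}w_{14}-P_{12}w_{34},
\label{A1}\\
&w_{13}w_{24}-w_{14}w_{23}=w_{12}w_{34},\qquad
u_1w_{2\dm}-u_2w_{1\dm}=-u_{\dm}w_{12},\label{A2}\\
&u_3w_{\mu4}-u_4w_{\mu3}=u_\mu w_{34}.\label{A3}
\end{align}
Eq.(\ref{A1}) removes a factor $w_{12}$ without raising the level. This proves
property 1 of subsection 3.3.

By eq.(\ref{A2}), exchanging two undotted indices in a monomial of $B^m$, or
the dotted indices of two factors $w_{\mu\dm}$, changes it by terms of lower
level. By eq.(\ref{A3}), exchanging the dotted indices of a $u_{\dm}$ and a
$w_{\mu\dm}$ changes it by a monomial with fewer factors $w_{\mu\dm}$.
Induction on the number of these factors proves property 2.

\section{Derivation of Eq.(\ref{third})}
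Let $k=\frac12(m_{12}+m_{13}-n_1)$. By eq.(\ref{CG}) this is an integer with
$0\le k\le\min(m_{12},m_{13})$. We assume $k>b_1$ and show that every
$\sigma_{m_{23}}$ vanishes.

Fix $m_{23}$ satisfying eq.(\ref{two}). Let $p,q,r,t$ and $p',q',r',t'$ be the
integers~(\ref{pqrt}) for $\rho_2$ and $\rho_3$. Since $k\le p+r$, we can write
$k=k_1+k_2$ with $0\le k_1\le p$ and $0\le k_2\le r$. Take
\begin{equation}
f=u_1^{p-k_1}u_3^{k_1}u_4^{q}\,w_{14}^{r-k_2}w_{34}^{t+k_2},\qquad
g=u_1^{p'}u_3^{q'}w_{13}^{r'}w_{34}^{t'} .
\end{equation}
The generator $E=E_2{}^3$ acts on $f$ as the derivation $u_3\to u_2$,
$w_{34}\to w_{24}$, so $E^if$ has level $m_{12}-k+i$. Apply eq.(\ref{W2}) $k$
times to $\varphi E^k=0$. The result is $T(E^kf,g)$ plus differential
operators acting on $T(E^if,E^jg)$ with $i<k$. The latter vanish by
eq.(\ref{lower}). Hence
\begin{equation}
\sigma(E^kf,g)=0 .
\label{B2}
\end{equation}

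By the Leibniz rule,
\begin{equation}
E^kf=\sum_{j=0}^{\min(k_1,t)}c_jM_j,\qquad c_j>0,\qquad
M_j=u_\bullet^{p-j}u_3^{j}u_4^{q}\,w_{\bullet4}^{r+j}w_{34}^{t-j} .
\end{equation}
The bullets stand for $k$ indices equal to $2$ and $m_{12}-k$ equal to $1$.
By property 2 their positions do not affect $\sigma$.

The generator $E_3{}^4$ annihilates $\varphi$ and $g$ and fixes $x_0$, so
$\sigma(E_3{}^4h,g)=0$ for $h\in B_2^{m_{12}}$. For $j\ge1$ let $h$ be $M_j$
with one factor $u_3$ replaced by $u_4$. Eq.(\ref{A3}) gives, modulo lower
level,
\begin{equation}
E_3{}^4h=(q+1)M_j+(r+j)(M_j-M_{j-1}),
\end{equation}
and therefore
\begin{equation}
\sigma(M_j,g)=\frac{r+j}{q+r+j+1}\,\sigma(M_{j-1},g).
\end{equation}
Every term in eq.(\ref{B2}) is thus a positive multiple of $\sigma(M_0,g)$,
and so $\sigma(M_0,g)=0$.

Finally, $M_0$ and $g$ are components of the tensors~(\ref{tensors}). Their
free dotted indices are all $4$ and all $3$ respectively, so the dotted
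contraction is non-zero. Let $\psi_i$, $0\le i\le k$, be the undotted coupling
with $i$ indices equal to $2$ in the first tensor and $k-i$ in the second.
These are its only components of the weight of $\varphi$. The condition
$\varphi E_2{}^1=0$ reads
\begin{equation}
(m_{12}-i)\,\psi_{i+1}+(m_{13}-k+i+1)\,\psi_i=0,\qquad 0\le i<k .
\end{equation}
Both coefficients are positive, so every $\psi_i$ is non-zero. Since
$\sigma(M_0,g)$ is a non-zero multiple of $\psi_k\,\sigma_{m_{23}}$, we
conclude that $\sigma_{m_{23}}=0$. This proves eq.(\ref{third}).

\end{document}
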